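\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hmargin=2.4cm,vmargin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the circular flow bounds\\ for mono-directed signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Naserasr, Wang and Zhu proved that, for $k\ge2$, the circular flow index of a signed graph is at most $\frac{2k}{k-1}$ under edge-connectivity $3k-1$, less than $\frac{2k}{k-1}$ under edge-connectivity $3k$, and at most $\frac{4k+2}{2k-1}$ under edge-connectivity $3k+1$. We give a short self-contained proof. It yields the stronger bound $\Phi_c<\frac{2\ell}{\ell-2}$ for $\ell$-edge-connected signed graphs, which Naserasr recently obtained by building on work of Jafari and of Alon, Buci\'c and Davies. As in that approach, the flow is a nearest point in a weighted Euclidean norm, and the difficulty is to find the weights. We find them by a dimension count and one extremal choice. No tree packing, distribution on spanning trees, determinant or splitting-off is used.
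\end{abstract}

\section{Introduction}

Nowhere-zero flows go back to Tutte~\cite{T54}, and their real-valued refinement to Goddyn, Tarsi and Zhang~\cite{GTZ98}. Li, Naserasr, Wang and Zhu~\cite{LNWZ} carried this refinement over to \emph{signed graphs}, that is, pairs $(G,\sigma)$ with $\sigma:E(G)\to\{+,-\}$. Their notion is dual to the circular coloring of~\cite{NWZ21}.

\begin{definition}\label{def:flow}
Let $r\ge2$. A \emph{circular $r$-flow} in $(G,\sigma)$ consists of an orientation of $G$ and a function $f:E(G)\to(-r,r)$ such that
\begin{itemize}[nosep]
\item $|f(e)|\in[1,r-1]$ if $e$ is positive;
\item $|f(e)|\in[0,\frac r2-1]\cup[\frac r2+1,r)$ if $e$ is negative;
\item out-flow and in-flow agree at every vertex.
\end{itemize}
The infimum of the values $r$ for which one exists is the \emph{circular flow index} $\Phi_c(G,\sigma)$.
\end{definition}

Much of the work on circular flows is motivated by Jaeger's conjecture~\cite{J88} that edge-connectivity $4k$ forces a circular $\frac{2k+1}{k}$-flow in a graph. The conjecture fails for $k\ge3$~\cite{HLWZ18}. However, Thomassen~\cite{T12} showed that some edge-connectivity depending only on $k$ is enough, and Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ13} lowered it to $6k$. The main theorem of~\cite{LNWZ}, which is Theorem~\ref{thm:main} below, gives bounds of this kind for signed graphs. Its original proof applies the orientation theorems of~\cite{LTWZ13,LWZ20} to graphs with multiplied edges, and so rests on their long induction.

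A different method appeared in 2026. Jafari~\cite{Jaf} combined a lattice lemma of Alon, Buci\'c and Davies~\cite{ABD} with Edmonds's matroid partition theorem to obtain an approximation lemma, and deduced that edge-connectivity $4k+2$ suffices in Jaeger's problem. Naserasr~\cite{Nas} gave a graph-theoretic proof and extended the result to signed graphs: $\Phi_c(G,\sigma)<\frac{2\ell}{\ell-2}$ whenever all negative cuts have at least $\ell\ge3$ edges. His proof is the closest to ours. For an $\ell$-edge-connected graph it has five steps:
\begin{enumerate}[label=(\alph*),nosep]
\item the fractional Nash-Williams--Tutte theorem gives a distribution on spanning trees with small edge probabilities;
\item minimizing the logarithm of a partition function gives edge weights whose product distribution has edge probabilities at most slightly larger;
\item Kirchhoff's spanning-tree formula turns these probabilities into energies of unit currents;
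\item a correction of least energy is shown to be small on every edge;
\item a limit removes the loss in (b).
\end{enumerate}

We keep step (d) and replace the other four by two short lemmas. Lemma~\ref{lem:some} says that, for any weights, \emph{some} edge has a unit current of small energy. Lemma~\ref{lem:every} says that, for an extremal choice of weights, \emph{every} edge has one. The first is Foster's identity~\cite{F49}. The second uses only that resistance is monotone, homogeneous and semicontinuous in the weights, and is modeled on Wielandt's proof of the Perron--Frobenius theorem~\cite{W50}.

The contribution of this paper is this route to the weights. The bounds are those of~\cite{Jaf,Nas}, and the existence of such weights is also known from the scaling theorems of Barthe~\cite{B98} and Forster~\cite{F02}. Our comparison is with~\cite{Nas} and the main text of~\cite{Jaf}; we have not examined the direct proof in the appendix of~\cite{Jaf} or the proof in~\cite{ABD}.

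Section~\ref{sec:basic} restates the problem as one of approximation modulo $1$, Section~\ref{sec:weights} solves that problem, and Section~\ref{sec:main} deduces the main theorem. These three sections rely on no quoted result. Section~\ref{sec:planar} recovers the planar results of~\cite{LNWZ}.

\medskip
Graphs are finite and loopless, and may have parallel edges. We fix an orientation of $G=(V,E)$. For $f\in\R^E$, the out-flow minus the in-flow at $v$ is denoted by $\partial f(v)$, and $f$ is a \emph{circulation} if $\partial f=0$. The unit vector of $e$ is $\one_e$. Signs follow the convention of~\cite{LNWZ}, which is opposite to that of~\cite{Nas}.

\section{Circulations modulo 1 and basic properties}\label{sec:basic}

We begin with the real form of Tutte's classical lemma on modular flows, with its usual proof.

\begin{lemma}\label{lem:tutte}
Every circulation $f$ is congruent modulo $1$ to a circulation with values in $(-1,1)$.
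\end{lemma}

\begin{proof}
Among the circulations $z$ with $\lfloor f(e)\rfloor\le z(e)\le\lceil f(e)\rceil$ for all $e$, take one with the fewest non-integer values. No vertex meets exactly one edge of non-integer value. So if there are such edges, they contain a cycle. Sending flow around this cycle until one of its values first becomes an integer contradicts the choice of $z$. Hence $z$ is integral, and $f-z$ is as required.
\end{proof}

Put $t_\sigma(e)=\frac12$ if $e$ is positive and $t_\sigma(e)=0$ if $e$ is negative.

\begin{lemma}\label{lem:scale}
Let $0\le\varepsilon<\frac12$. If a circulation $f$ satisfies $\dist(f(e)-t_\sigma(e),\Z)\le\varepsilon$ for all $e$, then $(G,\sigma)$ has a circular $r$-flow with $r=\frac{2}{1-2\varepsilon}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tutte} we may assume that $|f(e)|<1$ for all $e$. Then $|f(e)|$ lies in $[\frac12-\varepsilon,\frac12+\varepsilon]$ if $e$ is positive, and in $[0,\varepsilon]\cup[1-\varepsilon,1)$ if $e$ is negative. As $r\varepsilon=\frac r2-1$, the circulation $rf$ satisfies Definition~\ref{def:flow}.
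\end{proof}

\section{Weights and approximation in a subspace}\label{sec:weights}

In this section $E$ is a nonempty finite set, $\theta>0$, and $U$ is a subspace of $\R^E$. For $F\subseteq E$, let $U_F\subseteq\R^F$ consist of the restrictions to $F$ of the vectors of $U$. We assume throughout the section that
\begin{equation}\label{eq:codim}
|F|-\dim U_F<\theta|F|\qquad\text{for every nonempty }F\subseteq E.
\end{equation}
A \emph{weighting} is a function $w:E\to[0,\infty)$. Given one, define
\[
\langle x,y\rangle_w=\sum_{a\in E}w(a)x(a)y(a),\qquad
\|x\|_w^2=\langle x,x\rangle_w,\qquad
R_w(e)=\inf_{g\in\one_e+U}\|g\|_w^2 .
\]
When $U$ is the space of circulations and $w$ gives the resistances of the edges, $R_w(e)$ is the effective resistance between the ends of $e$. Directly from the definition, $R_{sw}(e)=sR_w(e)$ for $s>0$, and $R_w(e)$ does not decrease when a weight is increased.

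\begin{lemma}\label{lem:some}
For every weighting $w\ne0$, some $e\in E$ satisfies $R_w(e)<\theta w(e)$.
\end{lemma}

\begin{proof}
Let $F=\{e:w(e)>0\}$. Then $\langle\cdot,\cdot\rangle_w$ is an inner product on $\R^F$, and for $e\in F$ the number $R_w(e)$ is the squared distance from $\one_e$ to $U_F$. Let $x_1,\dots,x_d$ be an orthonormal basis of the orthogonal complement of $U_F$ in $\R^F$. Then
$R_w(e)=\sum_i\langle\one_e,x_i\rangle_w^2=w(e)^2\sum_i x_i(e)^2$, and so
\begin{equation}\label{eq:foster}
\sum_{e\in F}\frac{R_w(e)}{w(e)}=\sum_{i=1}^d\|x_i\|_w^2=d.
\end{equation}
By~\eqref{eq:codim} we have $d<\theta|F|$, so some term on the left is less than $\theta$.
\end{proof}

\begin{lemma}\label{lem:every}
There is a weighting $w$ such that every $e\in E$ satisfies $R_w(e)<\theta w(e)$.
\end{lemma}

\begin{proof}
Define
\[
\mu(w)=\max_{e\in E}\bigl(\theta w(e)-R_w(e)\bigr).
\]
This is a supremum of linear functions of $w$, so it is lower semicontinuous. It therefore attains a minimum $m$ on the compact set of weightings of total weight $1$, say at $w$. By Lemma~\ref{lem:some}, $m>0$.

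Suppose that $\theta w(e)-R_w(e)\le0$ for some $e$, and let $w'=w+\frac m\theta\one_e$. Since $R_{w'}\ge R_w$, the term of $e$ in $\mu(w')$ is at most $m$, and no other term has increased. Thus $\mu(w')\le m$. But $w'$ has total weight $s>1$, so $\mu(w'/s)\le m/s<m$, a contradiction.
\end{proof}

The next theorem is a form of Jafari's approximation lemma~\cite[Section~2]{Jaf}. With the weights in hand, its proof is the nearest-point argument of~\cite[Section~3]{Nas}, which comes from~\cite{ABD,Jaf}.

\begin{theorem}\label{thm:approx}
Assume that $U$ satisfies~\eqref{eq:codim} and is spanned by integer vectors. Then for every $t\in\R^E$ there is $u\in U$ such that $\dist(u(e)-t(e),\Z)<\frac\theta2$ for all $e\in E$.
\end{theorem}

\begin{proof}
Take $w$ from Lemma~\ref{lem:every}; all its values are positive. The continuous function
$u\mapsto\sum_e w(e)\dist(u(e)-t(e),\Z)^2$
on $U$ is periodic with respect to an integer basis of $U$, so it has a minimum. In other words, the set $A=U+\Z^E-t$ contains a vector $h$ of least norm. As $h+U\subseteq A$, the vector $h$ is orthogonal to $U$.

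Given $e$, choose $g\in\one_e+U$ with $\|g\|_w^2<\theta w(e)$. Then $\langle h,g\rangle_w=\langle h,\one_e\rangle_w=w(e)h(e)$. Both $h+g$ and $h-g$ belong to $A$, so
\[
0\le\|h\pm g\|_w^2-\|h\|_w^2=\pm2w(e)h(e)+\|g\|_w^2<w(e)\bigl(\theta\pm2h(e)\bigr).
\]
Hence $|h(e)|<\frac\theta2$ for every $e$. Writing $h=u+z-t$ with $u\in U$ and $z\in\Z^E$ gives the required $u$.
\end{proof}

\section{Edge connectivity and the flow bounds}\label{sec:main}

Edge-connectivity is needed only to check~\eqref{eq:codim}.

\begin{lemma}\label{lem:count}
If $G$ is $\ell$-edge-connected, then its space $U$ of circulations satisfies~\eqref{eq:codim} with $\theta=\frac2\ell$.
\end{lemma}

\begin{proof}
Let $F\subseteq E$ be nonempty, and let $X_1,\dots,X_p$ be the vertex sets of the components of $G-F$. Consider $x\in\R^F$, extended by zero, with $\sum_{v\in X_i}\partial x(v)=0$ for each $i$. Then $x\in U_F$. Indeed, in each component we can assign values to the edges of a rooted spanning tree, starting at the leaves, so as to balance all vertices but the root, and the root is then balanced too. The $p$ sums always add up to zero, so they impose at most $p-1$ independent conditions on $x$. Thus $|F|-\dim U_F\le p-1$.

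If $p=1$ we are done. Otherwise the cut around each $X_i$ has at least $\ell$ edges, all in $F$, and hence $2|F|\ge\ell p>\ell(p-1)$.
\end{proof}

\begin{theorem}[\cite{Nas}]\label{thm:ell}
If $\ell\ge3$ and $G$ is $\ell$-edge-connected, then $\Phi_c(G,\sigma)<\frac{2\ell}{\ell-2}$ for every $\sigma$.
\end{theorem}

\begin{proof}
We may assume that $E\ne\emptyset$. The space of circulations is defined by equations with integer coefficients, so it is spanned by integer vectors. By Lemma~\ref{lem:count} and Theorem~\ref{thm:approx}, there is a circulation $f$ with
$\varepsilon:=\max_e\dist(f(e)-t_\sigma(e),\Z)<\frac1\ell$.
Lemma~\ref{lem:scale} gives $\Phi_c(G,\sigma)\le\frac2{1-2\varepsilon}<\frac{2\ell}{\ell-2}$.
\end{proof}

The main theorem of Li, Naserasr, Wang and Zhu now follows.

\begin{theorem}[{\cite[Theorem~5.14]{LNWZ}}]\label{thm:main}
Let $(G,\sigma)$ be a signed graph and $k\ge2$ an integer. Then
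\begin{enumerate}[label=(\arabic*)]
\item $\Phi_c(G,\sigma)\le\frac{2k}{k-1}$ when $G$ is $(3k-1)$-edge-connected;
\item $\Phi_c(G,\sigma)<\frac{2k}{k-1}$ when $G$ is $3k$-edge-connected;
\item $\Phi_c(G,\sigma)\le\frac{4k+2}{2k-1}$ when $G$ is $(3k+1)$-edge-connected.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:ell} with $\ell=2k\le3k-1$ for (1) and (2), and with $\ell=2k+1\le 3k+1$ for (3).
\end{proof}

Likewise, $\ell=3$ and $\ell=4$ give the bounds $6$ and $4$ of~\cite{LNWZ}. Taking $\ell=4k\le6k-2$, for $k\ge1$, gives their bound $\frac{4k}{2k-1}$ for $(6k-2)$-edge-connected signed Eulerian graphs.

\section{Application to signed planar graphs}\label{sec:planar}

This section is not needed for Theorem~\ref{thm:main}. After division by $r$, a circular $r$-coloring of $(G,\sigma)$ in the sense of~\cite{NWZ21} is a map $\pi:V\to\R$ such that
\[
\dist\bigl(\pi(x)-\pi(y)-t_\sigma(e),\Z\bigr)\le\tfrac12-\tfrac1r\qquad\text{for every edge }e=xy.
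\]
The circular chromatic number $\chi_c(G,\sigma)$ is the infimum of such $r$. Call $\pi$ \emph{$\ell$-good} if all these distances are less than $\frac1\ell$. Such a map shows that $\chi_c(G,\sigma)<\frac{2\ell}{\ell-2}$.

\emph{Switching} at $v$ changes the signs of the edges at $v$, and corresponds to adding $\frac12$ to $\pi(v)$. The sign of a cycle is the product of the signs of its edges, and the \emph{negative girth} is the least length of a negative cycle. For bipartite graphs we quote the folding lemma of Naserasr, Rollov\'a and Sopena.

\begin{lemma}[{\cite[Lemma~3.1]{NRS13}}]\label{lem:fold}
If a signed bipartite plane graph of finite negative girth has a positive facial cycle, then two vertices of that cycle can be identified, possibly after a switching, to give a signed bipartite plane graph of the same negative girth.
\end{lemma}

The following is a special case of~\cite[Theorem~2]{Nas}.

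\begin{theorem}\label{thm:planar}
Let $\ell\ge3$ and let $(G,\sigma)$ be a signed planar graph. If $G$ has girth at least $\ell$, or if $G$ is bipartite and $(G,\sigma)$ has negative girth at least $\ell$, then $\chi_c(G,\sigma)<\frac{2\ell}{\ell-2}$.
\end{theorem}

\begin{proof}
Among the signed plane graphs that satisfy one of the hypotheses and have no $\ell$-good map, take one with $|V|+|E|$ least. Parallel edges would have the same sign, so one of them could be deleted. Good maps of blocks can be combined after adding constants. Hence $G$ is simple and $2$-connected, and its faces are bounded by cycles.

Every face has length at least $\ell$. This is clear under the first hypothesis. Under the second, there is a negative cycle, since otherwise we could switch to make all edges negative and take $\pi=0$. A face of length less than $\ell$ would be positive, and Lemma~\ref{lem:fold} would give a smaller counterexample.

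Put $\theta=\frac2\ell$. For $F\subseteq E$, let $c(F)$ be the number of components of $(V,F)$, and let $\nu(F)=|F|-|V|+c(F)$. There are at most $\theta|E|$ faces, so Euler's formula gives $\nu(E)<\theta|E|$. Let $F$ be a largest set maximizing $\nu(F)-\theta|F|$. The empty set has value $0$, so $F\ne E$. By minimality, $(V,F)$ has an $\ell$-good map $\pi$.

Let $U\subseteq\R^{E\setminus F}$ consist of the vectors $(\pi'(x)-\pi'(y))_{xy\in E\setminus F}$, where $\pi':V\to\R$ is constant on each component of $(V,F)$. This space is spanned by integer vectors. For nonempty $X\subseteq E\setminus F$ we have $\dim U_X=c(F)-c(F\cup X)$, so by the choice of $F$,
\[
|X|-\dim U_X=\nu(F\cup X)-\nu(F)<\theta|X|.
\]
Theorem~\ref{thm:approx}, with $t(xy)=t_\sigma(xy)-\pi(x)+\pi(y)$, now gives a $\pi'$ for which $\pi+\pi'$ is $\ell$-good on $G$. This is a contradiction.
\end{proof}

The values $\ell=2k$ and $\ell=2k+1$ give the girth bounds of~\cite[Section~6]{LNWZ}. The value $\ell=4k$ gives their bound $\chi_c\le\frac{4k}{2k-1}$ for signed bipartite planar graphs of negative girth at least $6k-2$.

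\section{Conclusion and questions}

Table~\ref{tab} lists the flow bounds of~\cite{LNWZ}, together with the case of Theorem~\ref{thm:ell} that implies each of them.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\caption{Edge-connectivity sufficient for each bound}\label{tab}
\begin{tabular}{|l|l|l|}
\hline
Bound & In \cite{LNWZ} & By Theorem~\ref{thm:ell}\\ \hline
$\Phi_c\le6$ & $3$ & $3$\\ \hline
$\Phi_c\le4$ & $4$ & $4$\\ \hline
$\Phi_c\le\frac{2k}{k-1}$ & $3k-1$ & $2k$\\ \hline
$\Phi_c<\frac{2k}{k-1}$ & $3k$ & $2k$\\ \hline
$\Phi_c\le\frac{4k+2}{2k-1}$ & $3k+1$ & $2k+1$\\ \hline
$\Phi_c\le\frac{4k}{2k-1}$ & $6k-2$, Eulerian & $4k$\\ \hline
\end{tabular}
\end{table}

For $5$-edge-connected signed graphs the bound is $\frac{10}3$, whereas $3$ is conjectured in~\cite{LNWZ}. Improving Lemma~\ref{lem:every} cannot close this gap. In a connected $5$-regular graph on $n$ vertices, identity~\eqref{eq:foster} shows that every positive weighting has an edge with $R_w(e)/w(e)\ge\frac{2(n-1)}{5n}$.

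Our proof also gives no efficient way to find the vector $h$ in Theorem~\ref{thm:approx}. Jafari~\cite{Jaf} leaves open the analogue of the following question for orientations.

\begin{problem}
Given an $\ell$-edge-connected signed graph with $\ell\ge3$, can a circular $\frac{2\ell}{\ell-2}$-flow be found in polynomial time?
\end{problem}

\end{document}
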